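# Second sound attenuation in elongated traps: Dissipative quasi-1D two-fluid hydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Second sound in a cigar-shaped atomic cloud is usually analyzed with one-dimensional two-fluid equations that contain no dissipation, so that its damping cannot be converted into transport coefficients. We derive the missing terms from the three-dimensional Landau–Khalatnikov equations. This gives the exact long-wavelength diffusivities of first and second sound for any equation of state and any axisymmetric radial confinement. For a large unitary Fermi gas in a harmonic trap, the diffusivities take a closed form. They scale as $(\hbar/m)(k_BT/\hbar\omega_\perp)^2$ and depend inversely on the shear viscosity and the thermal conductivity. We prove that in this limit they uniquely determine the local shear viscosity on both sides of the superfluid transition and the thermal conductivity above it. For a nondegenerate gas, we also show from the Boltzmann equation that the collisionless edge of the cloud leaves the leading heat conductivity unchanged.

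## I. Introduction

The speed of second sound tells us how much of a fluid is superfluid, and its damping tells us how the fluid transports momentum and heat [1]. With ultracold atoms, these two kinds of information have so far required different traps, as reviewed by Hu, Yao and Liu [2].

The speed came first. Bertaina, Pitaevskii and Stringari noticed that viscosity and heat conduction make the normal velocity and the temperature uniform across a narrow cloud. They thereby reduced Landau's equations to a one-dimensional (1D) form [3,4]. This reduction underlies the observation of second sound in a unitary Fermi gas at Innsbruck [5], which was later extended to the BEC-BCS crossover at Ulm [6].

The reduced equations, however, predict no damping. The Innsbruck and Trento groups remarked that deviations from radial uniformity must damp the modes, and that the damping could reveal the shear viscosity $\eta$ and thermal conductivity $\kappa$ [7]. A phenomenological 1D viscosity has been used for nonlinear flows [8]. The usual perturbative formulas for trapped gases [9] start from ideal three-dimensional (3D) modes, and do not apply when dissipation itself fixes the radial profile. Ref. [2] singles out the resulting problem: even if the attenuation in an elongated trap were measured, no theory would turn it into $\eta$ and $\kappa$.

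Later progress has concerned uniform gases. Second sound attenuation was measured in box traps at USTC [10] and MIT [11]. Most recently, it has been calculated in the BCS regime [12] and simulated near criticality [13]. To our knowledge, the problem of the elongated trap has remained open. Here we solve it within two-fluid hydrodynamics, including the inverse problem for large clouds.

The underlying mechanism has well-known relatives. Slow transverse relaxation causes Taylor dispersion [14] and Kirchhoff's sound damping in tubes [15]. It also gives superfluid helium in a capillary a heat conductance proportional to $1/\eta$ [16], although there the wall holds the normal fluid at rest. Minimum-dissipation arguments and terms proportional to $1/\kappa$ are familiar from inhomogeneous electron fluids [17]. We draw on all of these ideas.

In Sec. II we derive the dissipative 1D equations and the sound diffusivities, Eq. (20). In Sec. III we obtain their closed form at unitarity, Eq. (26), which we invert in Sec. IV. Sec. V treats the dilute edge by kinetic theory, and Sec. VI discusses the limitations.

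## II. Second sound in a waveguide: The dissipative quasi-1D equations

We set $k_B=1$ and consider a gas that is uniform along $z$, with local chemical potential $\mu(r)=\mu_0-V(r)$. A superfluid core $r<r_c$ is surrounded by a normal shell $r_c<r<R$. Let $\mathbf v$ be the normal velocity and $\mathbf w=n_s(\mathbf v_s-\mathbf v)$ the counterflow. The linearized two-fluid equations are [1]

$$\partial_t\delta n+\nabla\cdot(n\mathbf v+\mathbf w)=0,\tag{1}$$

$$\partial_t\delta s+\nabla\cdot(s\mathbf v+\mathbf q/T)=0,\tag{2}$$

$$m\partial_t\mathbf v_s=-\nabla(\delta\mu-h),\tag{3}$$

$$m\partial_t(n\mathbf v+\mathbf w)=-n\nabla\delta\mu-s\nabla\delta T+\nabla\cdot\Pi .\tag{4}$$

Here $n=n_s+n_n$ is the density, $s$ is the entropy density, and Eq. (3) holds in the core. The dissipative currents are $\mathbf q=-\kappa\nabla\delta T$ and

$$\Pi_{ij}=2\eta e_{ij}+\delta_{ij}(\zeta_2\nabla\cdot\mathbf v+\zeta_1b),\qquad h=\zeta_1\nabla\cdot\mathbf v+\zeta_3b,\tag{5}$$

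where $e_{ij}$ is the traceless strain rate of $\mathbf v$ and $b\equiv\nabla\cdot\mathbf w$. Factors of $m$ are absorbed into the second viscosities $\zeta_i$.

At $r_c$ we require continuity of $\mathbf v$, of $\delta T$, and of the fluxes of particles, entropy and momentum. Hence $w_r(r_c)=0$. The edge $r=R$ is impermeable and insulating, and exerts no friction. For a harmonic trap it is a cutoff, which we remove in Sec. III. We consider axisymmetric flows without swirl.

Let $\langle X\rangle=\int X\,d^2r$, and define $n_1=\langle n\rangle$, $s_1=\langle s\rangle$, $P_1=\langle P\rangle$, and likewise $n_{s1}$ and $n_{n1}$. According to Eqs. (1)–(5), energy is dissipated per unit length at the rate

$$\Phi=\left\langle 2\eta e_{ij}e_{ij}+\zeta_2(\nabla\cdot\mathbf v)^2+2\zeta_1b\,\nabla\cdot\mathbf v+\zeta_3b^2+\frac{q^2}{\kappa T}\right\rangle .\tag{6}$$

### A. The reduced equations

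We expand in the axial wavenumber $k$, with $\partial_t=O(k)$. At $k=0$ a stationary state must have $\Phi=0$. It then has no radial flow, and $\delta\mu$, $\delta T$, $v_z$ and $v_{sz}$ are independent of $r$. We therefore write

$$\delta\mu=\delta\mu_1+\tilde\mu,\qquad \delta T=\delta T_1+\tilde T,\qquad v_z=u+\tilde u,$$

where the fields with a tilde, like the radial currents, are $O(k)$. The splitting is fixed by

$$\langle n_\mu\tilde\mu+n_T\tilde T\rangle=\langle s_\mu\tilde\mu+s_T\tilde T\rangle=\langle n_n\tilde u\rangle=0.\tag{7}$$

The subscripts $\mu$ and $T$ denote partial derivatives, with $s_\mu=n_T$. This choice makes $\delta\mu_1$ and $\delta T_1$ the values that 1D thermodynamics assigns to the true $\delta n_1$ and $\delta s_1$. We also define

$$u_s=\frac{\langle n_sv_{sz}\rangle}{n_{s1}},\qquad W=n_{s1}(u_s-u),\qquad\theta=\partial_zu,\qquad\varphi=\partial_zW.$$

We shall show that, through order $k^2$,

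$$\begin{aligned}
\partial_t\delta n_1+\partial_z(n_1u+W)&=0,\\
\partial_t\delta s_1+\partial_z(s_1u)&=\partial_z(\kappa_1\partial_z\delta T_1)/T,\\
m\partial_tu_s+\partial_z\delta\mu_1&=\partial_z(Z_1\theta+Z_3\varphi),\\
m\partial_t(n_1u+W)+n_1\partial_z\delta\mu_1+s_1\partial_z\delta T_1&=\partial_z(Z_2\theta+Z_1\varphi).
\end{aligned}\tag{8}$$

The left-hand sides are those of Refs. [3,4]. Radial integration of Eqs. (1)–(4) gives the first line exactly. It also shows that the dissipative currents in the other three lines are

$$\langle s\tilde u+q_z/T\rangle,\qquad H=\frac{\langle n_s(h-\tilde\mu)\rangle}{n_{s1}},\qquad \Sigma=\langle\Pi_{zz}-n\tilde\mu-s\tilde T\rangle .$$

It remains to calculate these three currents to order $k$.

### B. Effective thermal conductivity

We subtract $n_s$ times Eq. (3) from Eq. (4). At order $k$ the axial component is

$$n_n(m\partial_tu+\partial_z\delta\mu_1)+s\,\partial_z\delta T_1=\frac1r\partial_r(r\eta\,\partial_r\tilde u).\tag{9}$$

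Its integral over the cross section gives $m\partial_tu+\partial_z\delta\mu_1=-\sigma\partial_z\delta T_1$, with $\sigma\equiv s_1/n_{n1}$. Integrating only outside the radius $r$, we then find

$$2\pi r\eta\,\partial_r\tilde u=-F(r)\,\partial_z\delta T_1,\qquad F(r)=\int_{r'>r}(s-\sigma n_n)\,d^2r'.\tag{10}$$

Since $F(0)=F(R)=0$, Eq. (7) and an integration by parts give

$$\langle s\tilde u\rangle=\langle(s-\sigma n_n)\tilde u\rangle=\int_0^RF\,\partial_r\tilde u\,dr.$$

This establishes the second line of Eq. (8), with

$$\kappa_1=\langle\kappa\rangle+K,\qquad K=T\int_0^R\frac{F^2}{2\pi r\eta}\,dr.\tag{11}$$

The origin of $K$ is simple. Because $s/n_n$ varies across the cloud, a temperature gradient accelerates different layers differently. The resulting shear flow carries heat, and only viscosity limits it.

### C. Effective second viscosities

Let $\dot n=n_\mu\dot\mu+n_T\dot T$ and $\dot s=s_\mu\dot\mu+s_T\dot T$, where $\dot\mu=\partial_t\delta\mu_1$ and $\dot T=\partial_t\delta T_1$. At order $k$ the conservation laws read

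$$\begin{aligned}
G_n&\equiv\dot n+n\theta+\nabla_\perp\cdot(n\mathbf v_\perp)+b=0,\\
G_s&\equiv\dot s+s\theta+\nabla_\perp\cdot(s\mathbf v_\perp+\mathbf q_\perp/T)=0,\qquad\langle b\rangle=\varphi,
\end{aligned}\tag{12}$$

with $b=0$ in the shell. Radial inertia is $O(k^2)$, so the remaining equations are

$$(\nabla\cdot\Pi)_r=n\partial_r\tilde\mu+s\partial_r\tilde T,\qquad q_r=-\kappa\partial_r\tilde T,\qquad h-\tilde\mu=H\quad(r<r_c).\tag{13}$$

Only the diagonal strain rates $(\partial_rv_r,\,v_r/r,\,\theta)$ enter here. Let $\Phi_\perp$ be Eq. (6) evaluated with these strain rates and the radial heat current, and consider

$$\mathcal L=\tfrac12\Phi_\perp-\langle\tilde\mu G_n+\tilde TG_s\rangle-H(\langle b\rangle-\varphi).$$

Variation with respect to $v_r$, $q_r$ and $b$ gives the three equations (13). Variation with respect to $\dot\mu$ and $\dot T$ gives the first two conditions (7). Since $\Phi_\perp$ is convex, the actual flow minimizes it under the linear constraints (12).

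Moreover, $\partial\mathcal L/\partial\theta=\Sigma$ and $\partial\mathcal L/\partial\varphi=H$. The minimum is a quadratic form in $\theta$ and $\varphi$, which we write as

$$\min\Phi_\perp=Z_2\theta^2+2Z_1\theta\varphi+Z_3\varphi^2 .\tag{14}$$

It follows that $\Sigma=Z_2\theta+Z_1\varphi$ and $H=Z_1\theta+Z_3\varphi$. This completes the derivation of Eq. (8).

The constraints can be solved explicitly. Their radial integrals fix $\dot\mu$ and $\dot T$, and hence the functions

$$J_n(r)=\int_{r'>r}(\dot n+n\theta)\,d^2r',\qquad J_s(r)=\int_{r'>r}(\dot s+s\theta)\,d^2r',\tag{15}$$

through $J_n(0)=-\varphi$ and $J_s(0)=0$. The heat current is then $q_r=T[J_s/(2\pi r)-sv_r]$. In the shell nothing is left to vary:

$$v_r=\frac{J_n}{2\pi rn},\qquad 2\pi rq_r=Q(r)\equiv T\left(J_s-\frac snJ_n\right).\tag{16}$$

In the core, $v_r$ is the only free function, and its values at $0$ and $r_c$ are fixed. The functional is strictly convex in $v_r$. Its unique minimizer solves the linear ordinary differential equation $(\nabla\cdot\Pi)_r-n\partial_rh+sq_r/\kappa=0$.

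Any trial $v_r$ bounds Eq. (14) from above. Keeping only heat conduction in the shell bounds it from below:

$$\min\Phi_\perp\ \ge\ \Phi_{\rm sh}\equiv\int_{r_c}^R\frac{Q^2}{2\pi r\kappa T}\,dr.\tag{17}$$

As a check, consider a uniform superfluid, with $V=0$ and $r_c=R$. Then $F=0$. All terms of $\Phi_\perp$ linear in $v_r$ are proportional to $\langle\nabla_\perp\cdot\mathbf v_\perp\rangle=0$, so the minimizer is $v_r=0$. Per unit area we obtain $(\kappa_1,Z_1,Z_2,Z_3)=(\kappa,\zeta_1,\zeta_2+4\eta/3,\zeta_3)$, which are Khalatnikov's coefficients [1].

### D. Second sound attenuation

Let $C_1$ be the heat capacity per unit length at fixed $n_1$. We define $\bar s_1=s_1/n_1$, $M=mn_{n1}/(n_1n_{s1})$ and $\beta=(\partial P_1/\partial T)_{n_1}$, which we take to be nonzero. We also introduce

$$v_T^2=\frac1m\left(\frac{\partial P_1}{\partial n_1}\right)_T,\qquad v_S^2=v_T^2+\frac{T\beta^2}{mn_1C_1},\qquad v_0^2=\frac{T\bar s_1^2}{MC_1}.$$

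In terms of the mass velocity $U=u+W/n_1$, the dissipationless equations are

$$\begin{aligned}
\partial_t\delta n_1&=-n_1\partial_zU,& mn_1\partial_tU&=-\partial_z\delta P_1,\\
n_1\partial_t\delta\bar s_1&=\bar s_1\partial_zW,& M\partial_tW&=\bar s_1\partial_z\delta T_1.
\end{aligned}$$

They give the known equation for the two speeds $c_1>c_2$ [3],

$$c^4-(v_S^2+v_0^2)c^2+v_T^2v_0^2=0.\tag{18}$$

For $\delta T_1=1$, the amplitudes of mode $j$ are

$$U_j=\frac{\beta c_j}{mn_1(c_j^2-v_T^2)},\qquad W_j=-\frac{\bar s_1}{Mc_j},\qquad u_j=U_j-\frac{W_j}{n_1}.\tag{19}$$

Equation (18) implies $c_1^2c_2^2=v_T^2v_0^2$ and $(c_1^2-v_T^2)(v_T^2-c_2^2)=v_T^2(v_S^2-v_T^2)$. With these identities, twice the kinetic energy becomes

$$mn_1U_j^2+MW_j^2=\frac{C_1}{T\alpha_j},\qquad \alpha_1=\frac{c_1^2-v_T^2}{c_1^2-c_2^2},\qquad\alpha_2=1-\alpha_1 .$$

We now write $\omega=c_jk-iD_jk^2/2$, so that the wave energy decays at the rate $D_jk^2$. On average this energy is twice the kinetic energy. By Eq. (8), the loss per unit length is $\min\Phi_\perp+\kappa_1(\partial_z\delta T_1)^2/T$. Evaluating the ratio on the modes (19), which is exact as $k\to0$, we obtain

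$$\boxed{D_j=\frac{\alpha_j}{C_1}\left[\langle\kappa\rangle+K+T\left(Z_2u_j^2+2Z_1u_jW_j+Z_3W_j^2\right)\right].}\tag{20}$$

One consequence has no counterpart in a uniform fluid. Let $Q_j$ be $Q$ evaluated at $(\theta,\varphi)=(u_j,W_j)$. Equation (17) and the inequality $2\pi r\kappa+Q_j^2/(2\pi r\kappa)\ge2|Q_j|$ give

$$D_j\ \ge\ \frac{2\alpha_j}{C_1}\int_{r_c}^R|Q_j|\,dr.\tag{21}$$

The right-hand side contains only equilibrium quantities. Within two-fluid theory, a normal shell thus enforces a minimum damping, whatever the transport coefficients.

## III. Second sound in unitary Fermi gas: Attenuation in a harmonic trap

We now take $V=m\omega_\perp^2r^2/2$ and introduce

$$a=\sqrt{\frac{T}{m\omega_\perp^2}},\qquad x=\frac{\mu(r)}T=x_0-\frac{r^2}{2a^2},\qquad\epsilon=\frac{\hbar\omega_\perp}T,\qquad L=\frac{V(R)}T.$$

The gas is superfluid for $x>x_c\simeq2.5$ [4,18]. At unitarity $\zeta_1=\zeta_2=0$ [19]. In terms of the thermal wavelength $\lambda$, the quantities $\lambda^3n$, $\lambda^3n_s$, $\lambda^3s$, $\lambda^3\eta/\hbar$, $m\lambda^3\kappa/\hbar$ and $\zeta_3/(\hbar\lambda^3)$ depend only on $x$.

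We assume that on $x\le x_0$ the scaled $\eta$ and $\kappa$ are bounded away from zero, and that $\eta$ and the thermodynamic susceptibilities are bounded above. We also take $\kappa$ and $\zeta_3$ to be bounded, except near $x_c$. There we allow an integrable divergence of $\kappa$ and an arbitrary divergence of $\zeta_3$, as critical dynamics requires [12,13].

### A. Two universal integrals

Both $K$ and $\Phi_{\rm sh}$ converge as $R\to\infty$. Because $d^2r=2\pi a^2|dx|$, the gas outside the radius $r$ has the same content as a whole cloud with on-axis value $x$. We denote its line densities by $n_1(x)$, $s_1(x)$, and so on. Then $F=n_{n1}(x)[\sigma(x)-\sigma(x_0)]$. Using $dr/r=|dx|/[2(x_0-x)]$, we find

$$K(x_0)=\frac T{4\pi}\int_{-\infty}^{x_0}\frac{n_{n1}^2(x)}{\eta(x)}\,\frac{[\sigma(x_0)-\sigma(x)]^2}{x_0-x}\,dx.\tag{22}$$

The same property gives $s/n=(\partial s_1/\partial n_1)_T$ at each $x$. Therefore $\dot\mu$ cancels from the function $Q$ of Eq. (16), leaving $Q=C_1(x)\dot T+T\beta(x)\theta$.

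Scale invariance implies $n_1\propto T^{5/2}$ along a 1D adiabat. Since $(\partial T/\partial n_1)_{\bar s_1}=T\beta/(n_1C_1)$, this means $\beta=2C_1/5$, and so $Q\propto C_1(x)$. The constant follows by evaluating $Q$ on the axis, where $J_n=-\varphi$ and $J_s=0$:

$$Q=T\bar s_0\,\frac{C_1(x)}{C_1(x_0)}\,\varphi .\tag{23}$$

Here $\bar s_0$ is the 3D entropy per particle on the axis. Only counterflow, therefore, drives heat through the shell. We obtain $\Phi_{\rm sh}=Z\varphi^2$, with

$$Z(x_0)=\frac{T\bar s_0^2}{4\pi C_1^2(x_0)}\int_{-\infty}^{x_c}\frac{C_1^2(x)}{\kappa(x)}\,\frac{dx}{x_0-x}.\tag{24}$$

### B. The large-cloud limit

We now show that $K$ and $Z$ give the entire attenuation as $\epsilon\to0$ at fixed $x_0\neq x_c$. This is the limit in which the local density approximation becomes exact.

For the thermal conductivity, $K\sim Ta^4/(\hbar\lambda^3)$, whereas $\langle\kappa\rangle\sim\hbar a^2L/(m\lambda^3)$. Hence $\langle\kappa\rangle/K=O(\epsilon^2L)$.

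For the second viscosities, let $\theta$ and $\varphi/n_1$ be of order $\Omega$, and measure $\Phi_\perp$ in units of $\hbar a^2\Omega^2/\lambda^3$. The heat conduction term then carries a factor $\epsilon^{-2}$, and the viscous terms carry no power of $\epsilon$. To match the lower bound (17), we choose a small $\delta>0$ and the following trial field:

- For $r<r_c-2\delta a$, we take $v_r=J_s/(2\pi rs)$, so that $q_r=0$.
- For $r>r_c-\delta a$, we take $v_r=J_n/(2\pi rn)$, so that $b=0$.
- In between, we interpolate linearly.

In the core the trial heat current is bounded and confined to a layer of width $2\delta a$. It costs $O(\delta\epsilon^{-2})$. The viscous cost of the core is bounded by a constant $A_\delta$ independent of $\epsilon$. This constant is finite because $b=0$ where $\zeta_3$ may diverge.

In the dilute tail $n\propto e^x$ and $\dot n/n=O(|x|\Omega)$. The strain rates there are at most $O(L\Omega)$, so the viscous cost of the shell is $O(L^3)$. Finally, the cutoff changes the integrals (22) and (24) by $O(L^2e^{-L})$ relative to their size. Altogether,

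$$\min\Phi_\perp=Z\varphi^2+\epsilon^{-2}\,O\!\left(\delta+\epsilon^2A_\delta+\epsilon^2L^3+L^2e^{-L}\right).\tag{25}$$

We let $\epsilon\to0$ and then $\delta\to0$. The relative error vanishes for every cutoff with $1\ll L\ll\epsilon^{-2/3}$. This range includes the physical choice $L\simeq\ln(1/\epsilon)$, at which the mean free path $\lambda e^{-x}$ reaches $a$. If $\zeta_3$ is bounded, then $A_\delta=O(1/\delta)$, and $\delta=\epsilon$ gives a relative error $O(\epsilon\ln^2\epsilon)$ for that cutoff.

Thus $Z_3\to Z$, while $Z_1$ and $Z_2$ are subleading. Equation (20) becomes

$$\boxed{D_j=\alpha_j\left[\frac K{C_1}+\frac{v_0^2}{c_j^2}\,\frac ZM\right][1+o(1)].}\tag{26}$$

Both terms have the form $(\hbar/m)(T/\hbar\omega_\perp)^2$ times a universal function of $x_0$. Radial confinement therefore enhances the diffusivities parametrically over the values of order $\hbar/m$ found in a box [10,11]. It also reverses their dependence on transport: larger $\eta$ and $\kappa$ mean weaker damping. Inserting trap-averaged coefficients into the bulk formula would miss the leading term entirely.

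For $x_0<x_c$ there is no core. The $Z$ term is then absent, and $\alpha_1=1-v_T^2/v_S^2$. In the nondegenerate limit we have $\sigma=7/2-x$, $C_1=5n_1/2$, $\alpha_1=2/7$ and a density-independent $\eta$, so that

$$K=\frac{Tn_1^2}{16\pi\eta},\qquad D_1=\frac{Tn_1}{140\pi\eta},\qquad\frac{D_1k^2}\omega=\frac1{196\pi}\,\frac{mn_1\omega}\eta .\tag{27}$$

The relative damping is of first order in $mn_1\omega/\eta$, which is precisely the parameter neglected in Refs. [3,4].

## IV. Second sound in unitary Fermi gas: Recovering the transport coefficients

Suppose that the speeds and diffusivities are known as functions of $x_0$ in the regime of Eq. (26). Scale invariance lets us refer all data to common values of $T$ and $\omega_\perp$. The equation of state is known [18], and the speeds give $n_{s1}$ [5]. Solving Eq. (26) for the two integrals, we find

$$K=\frac{C_1}{c_1^2-c_2^2}\left(\frac{c_1^2D_1}{\alpha_1}-\frac{c_2^2D_2}{\alpha_2}\right),\qquad Z=\frac{Mv_T^2}{c_1^2-c_2^2}\left(\frac{D_2}{\alpha_2}-\frac{D_1}{\alpha_1}\right).\tag{28}$$

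For a normal cloud, simply $K=C_1D_1/\alpha_1$. Since $K$ contains only $\eta$ and $Z$ contains only $\kappa$, the two sounds separate the two coefficients.

### A. Shear viscosity

We define

$$Y(x)=\frac T{4\pi}\int_{-\infty}^x\frac{n_{n1}^2}{\eta}\,dx',\qquad\Delta(x_0,x)=\frac{\sigma(x_0)-\sigma(x)}{x_0-x},$$

and $B(x_0,x)=[\sigma'(x_0)-\Delta(x_0,x)]^2$. The kernel $(x_0-x)\Delta^2$ of Eq. (22) vanishes at $x=x_0$, and its derivative with respect to $x_0$ is $\sigma'(x_0)^2-B$. Differentiating Eq. (22) and integrating by parts gives

$$K'(x_0)=\sigma'(x_0)^2\,Y(x_0)+\int_{-\infty}^{x_0}Y(x)\,\partial_xB(x_0,x)\,dx.\tag{29}$$

This is a Volterra equation whose kernel contains only equilibrium quantities. Its solution yields the local viscosity, $\eta=Tn_{n1}^2/(4\pi Y')$.

The standard uniqueness theorem is not sufficient, because $\sigma'$ may vanish in the superfluid phase. We need only a mild regularity assumption: the range of $x$ splits into finitely many intervals, on each of which the continuous function $\sigma'$ is strictly monotonic.

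Let $\delta Y$ be the difference of two solutions, and suppose that it vanishes for $x\le x_*$. We choose $x_1>x_*$ such that $\sigma'$ is monotonic on $(x_*,x_1]$ and

$$B(x_0,x_*)<\sigma'(x_0)^2\qquad\text{for }x_*<x_0\le x_1.\tag{30}$$

If $\sigma'(x_*)\neq0$, this is possible by continuity. If $\sigma'(x_*)=0$, it holds because $\Delta(x_0,x_*)$ is the mean of $\sigma'$ over $[x_*,x_0]$, which lies strictly between $0$ and $\sigma'(x_0)$.

On this interval $B(x_0,x)$ decreases monotonically to zero as $x$ increases to $x_0$. Equation (29) therefore gives

$$\sigma'(x_0)^2\,|\delta Y(x_0)|\le B(x_0,x_*)\max_{[x_*,x_1]}|\delta Y|.$$

At the point where $|\delta Y|$ is largest, this contradicts Eq. (30) unless $\delta Y=0$ up to $x_1$.

The argument also applies with $x_*=-\infty$, where $\delta Y\to0$, $\sigma'\to-1$ and $\Delta\to-1$. The half-line on which $\delta Y$ vanishes is thus nonempty and can always be extended. We conclude that *the attenuation for $x_0\le X$ uniquely determines $\eta(x)$ for all $x\le X$, in both phases.*

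### B. Thermal conductivity

By Eq. (24), $4\pi C_1^2Z/(T\bar s_0^2)$ is the Stieltjes transform of the integrable function $C_1^2/\kappa$ on $(-\infty,x_c]$. It is analytic in $x_0$ off this half-line, so its values on any interval above $x_c$ determine it everywhere. Its jump across the half-line then gives $C_1^2/\kappa$.

Hence *the attenuation uniquely determines $\kappa$ throughout the normal phase.* This continuation is ill-conditioned, so noisy data are better used to fit or test a model of $\kappa$.

The values of $\kappa$ and $\zeta_3$ in the superfluid phase do not appear in Eq. (26), and cannot be recovered at this order. Physically, radial counterflow keeps the core isothermal at negligible cost.

## V. Hydrodynamic regime vs the dilute edge

In the dilute tail $\kappa$ is independent of density, so $\langle\kappa\rangle$ diverges as $R\to\infty$. We have handled this with a cutoff, as is customary [9]. Nearly collisionless orbits are, however, known to enhance axial heat flow [20], and spin transport in the same geometry also calls for a kinetic treatment [21]. We therefore examine the nondegenerate gas with the Boltzmann equation and no cutoff. We use paired variational bounds of the kind developed for advection and diffusion [22].

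Let $m=T=\omega_\perp=1$, $E=(p^2+r^2)/2$ and $\rho=e^{-r^2/2}$. We write $(f,g)$ for the average of $fg$ with weight $e^{-E}$, and $\langle\cdot\rangle_p$ for the momentum average alone. The stationary response $f$ to a temperature gradient at constant $P_1$ obeys

$$(\mathcal A+\mathcal C)f=J\equiv p_z(E-\tfrac72),\qquad\frac{\kappa_1}{n_1}=(J,f)=(f,\mathcal Cf).\tag{31}$$

The streaming operator $\mathcal A=\mathbf p_\perp\cdot\nabla_r-\mathbf r\cdot\nabla_p$ is antisymmetric. The collision operator is $\mathcal C=\rho\,\mathcal C_0/\tau$, where $\tau$ is the collision time on the axis.

The unitary cross section corresponds to a cutoff collision kernel inversely proportional to the relative speed. For such a kernel $\mathcal C_0$ is symmetric and bounded, and it satisfies [23]

$$\langle f\,\mathcal C_0f\rangle_p\ge c\,\langle f_\perp^2/(1+|p|)\rangle_p,\qquad c>0,\tag{32}$$

where $f_\perp$ is the part of $f$ orthogonal to the collision invariants.

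### A. Lower bound

Take $f_0=u(r)p_z+\gamma J$, with $\gamma$ a constant. Then $\mathcal Af_0=u'p_rp_z$ is orthogonal to the invariants. Applying the Schwarz inequality to $(J,f_0)=(f,\mathcal Cf_0-\mathcal Af_0)$ gives

$$\kappa_1/n_1\ge2(J,f_0)-(f_0,\mathcal Cf_0)-(\mathcal Af_0,\mathcal C^{-1}\mathcal Af_0).$$

The terms in $u$ and $\gamma$ decouple. After multiplication by $n_1$, the former equal $\int(nru'-\eta u'^2)\,d^2r$. Their maximum, at $u'=nr/(2\eta)$, is the value of $K$ in Eq. (27).

For the latter we use $(J,J)=7/2$ and $(J,\mathcal CJ)=25n(0)/(8\kappa^{(1)})$, where $\kappa^{(1)}$ is the first Chapman–Enskog conductivity. Restoring units, we obtain for every $\tau$

$$\kappa_1\ \ge\ \frac{Tn_1^2}{16\pi\eta}+\frac{98}{25}\,(2\pi a^2)\,\kappa^{(1)}.\tag{33}$$

This bound holds for any cross section. In a radially collisionless sodium cloud, Meppelink and co-workers found a conductivity about five times $2\pi a^2\kappa^{(1)}$ [20], consistent with the factor $98/25$.

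### B. Upper bound

Suppose that $J=\mathcal Ag+\psi$, where $(g,J)=0$ and $\psi$ is orthogonal to the invariants at each $\mathbf r$. Then $(J,f)=(g,\mathcal Cf)+(\psi,f)$, and therefore

$$\sqrt{\kappa_1/n_1}\le(g,\mathcal Cg)^{1/2}+(\psi,\mathcal C^{-1}\psi)^{1/2}.\tag{34}$$

All functions below are odd in $p_z$, so the condition on $\psi$ reduces to $\langle p_z\psi\rangle_p=0$. We construct $g=g_0+g_1+g_2$ in three steps. The symbol $\mathcal P$ stands for a polynomial bound that is independent of $\tau$ and of the radius $\Lambda$ introduced below.

*The hydrodynamic part.* We take $g_0=-\tfrac12(\mathbf r\cdot\mathbf p_\perp)p_zS(p^2)$, where $S$ is a polynomial normalized by $\langle p_x^2p_z^2S\rangle_p=1$. Gaussian integration by parts gives

$$\langle p_z\mathcal Ag_0\rangle_p=r^2/2-1=\langle p_zJ\rangle_p.$$

The polynomial $\psi_0=J-\mathcal Ag_0$ thus satisfies the orthogonality condition. Also,

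$$(g_0,\mathcal Cg_0)=\frac{\langle p_xp_zS\;\mathcal C_0(p_xp_zS)\rangle_p}{8\tau}.$$

By the variational principle for the viscosity, the infimum over $S$ is $n(0)/(8\eta)=K/n_1$.

*Moving the tail inward.* The remainder $\psi_0$ does not decay, so it would make the last term of Eq. (34) infinite. Let $\psi_>$ be its restriction to $r>\Lambda$, and let a bar denote the average over a transverse orbit, of period $2\pi$. Since $r^2\le2E$, we have $\overline{|\psi_>|}\le\mathcal P(E)/\Lambda^2$.

We define $\psi_1=\rho\,\overline{\psi_>}/\bar\rho$, which has the same orbit average as $\psi_>$. The equation $\mathcal Ag_1=\psi_>-\psi_1$ then has a solution with $\bar g_1=0$ and $|g_1|\le4\pi\overline{|\psi_>|}$. Jensen's inequality gives $\bar\rho\ge e^{-(r^2+p_\perp^2)/4}$, so that

$$(\psi_1,(1+E)\psi_1/\rho)=(\overline{\psi_>},(1+E)\overline{\psi_>}/\bar\rho)<\infty .$$

*Restoring orthogonality.* The same inequality bounds $\ell(r)=\langle p_z\psi_1\rangle_p$ by $\mathcal P(r)e^{-r^2/4}/\Lambda^2$. Moreover $\int\ell\rho\,d^2r=0$, because $(p_z,\psi_1)=(p_z,\psi_>)=0$. We take

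$$g_2=\chi(r)\,(\mathbf r\cdot\mathbf p_\perp)p_z,\qquad\chi=\frac1{r^2\rho}\int_0^r\ell\rho\,r'dr'=-\frac1{r^2\rho}\int_r^\infty\ell\rho\,r'dr'.$$

Then $\langle p_z\mathcal Ag_2\rangle_p=r\chi'+(2-r^2)\chi=\ell$. Both $\chi$ and $r\chi'$ are bounded by $\mathcal P(r)e^{-r^2/4}/\Lambda^2$.

The total remainder $\psi=(\psi_0-\psi_>)+\psi_1-\mathcal Ag_2$ now satisfies $\langle p_z\psi\rangle_p=0$. Each of its three parts has finite norm with weight $(1+E)/\rho$, so Eq. (32) gives $(\psi,\mathcal C^{-1}\psi)=O(\tau)$. Finally $(g,J)=0$, because $g_0$ and $g_2$ are odd in $\mathbf p_\perp$, while $\bar g_1=0$ and $J$ is constant on orbits.

Equation (34) therefore shows that $\kappa_1$ is finite. Since $\mathcal C_0$ is bounded, $g_1+g_2$ adds only $O(\tau^{-1/2}\Lambda^{-2})$ to its first term. Recalling that $K/n_1\propto1/\tau$, we let $\tau\to0$, then $\Lambda\to\infty$, and then optimize $S$. Together with Eq. (33), this yields

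$$\lim_{\omega_\perp\tau\to0}\frac{\kappa_1}K=1.\tag{35}$$

The divergence of $\langle\kappa\rangle$ is thus an artifact of hydrodynamics, and Eq. (27) gives the exact leading conductivity of the trapped Boltzmann gas.

## VI. Conclusions and outlooks

We have supplied the dissipative terms of quasi-1D two-fluid hydrodynamics and obtained the attenuation of both sounds. For a large unitary Fermi gas, the damping comes from axial shear flow and from radial heat conduction through the normal shell. Measuring both sounds separates the two mechanisms. It determines the local shear viscosity in both phases and the thermal conductivity in the normal phase, which answers the question raised in Ref. [2].

These results have definite limits. They require frequencies below the radial relaxation rates, including $\eta/(mn_{n1})$ and $\kappa/C_1$. They treat the superfluid boundary in the local density approximation, with no intrinsic interface resistance. Equation (20) is exact for the two-fluid equations, but in a real harmonic trap its subleading terms depend on the dilute edge and compete with higher-order gradient corrections. Our kinetic control of that edge covers only the heat conductivity of the nondegenerate gas.

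The parameters of the Innsbruck experiment [5] correspond to $\epsilon\simeq0.2$. We do not claim that the asymptotic formula (26) is quantitatively accurate there. In larger clouds it has a signature that requires no knowledge of the transport coefficients: at fixed $x_0$, both diffusivities should grow as $(T/\hbar\omega_\perp)^2$. The kinetic corrections for a degenerate cloud, and the crossover to the high-frequency regime of Ref. [3], remain to be calculated.
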